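\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corr}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\II}{I\!I}
\newcommand{\IIo}{I\!I^{\circ}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\title{Uniqueness of the higher Willmore energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In each even dimension $m\geq4$ there are many conformally invariant energies of Willmore type. We prove that only one of them, up to scale and a topological term, has all minimal submanifolds as critical points, namely the Graham--Reichert energy. This holds in every codimension, for conformally flat and for general backgrounds. The reason is that a conformal submanifold invariant with at most $m$ derivatives is determined by its values on minimal submanifolds of Ricci-flat manifolds, while for normal fields with $m+1$ derivatives the only ambiguity is the Graham--Reichert obstruction field. We also classify the conformally invariant equations of Willmore type, and characterise the extrinsic GJMS operators.
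\end{abstract}

\maketitle

\section{Introduction}

The Willmore energy
\[
\int_\Sigma |H|^2\,dv
\]
of a closed surface in Euclidean space has two basic properties. It is conformally invariant, and every minimal surface solves its Euler--Lagrange equation, whose leading term is $\Delta H$.

For submanifolds of even dimension $m\geq4$, a conformally invariant energy is said to be of \emph{Willmore type} if its Euler--Lagrange equation has leading term $\Delta^{m/2}H$. Many are now known. For hypersurfaces there are those of Guven \cite{Gu}, Vyatkin \cite{V} and Martino \cite{Ma}, and those arising from the singular Yamabe problem \cite{GoWa,BlGoWa}. In arbitrary codimension, Graham and Reichert \cite{GR} obtained an energy $\cE_{GR}$ from the area expansion of minimal submanifolds in Poincar\'e--Einstein spaces \cite{GW}; see also \cite{Z}. Allen and Gover \cite{AG} gave direct constructions in conformally flat backgrounds, by coupling the GJMS and $Q$-operators to the tractor connection. To any of these one may add the integral of a nonlinear pointwise invariant of the right weight, and there is a large supply of such invariants \cite{CKLTY}.

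It is therefore natural to ask whether one of these energies is distinguished. Comparisons have been made by explicit calculation when $m=4$ \cite{GR,BlGoWa,AG}. Here we answer the question in all even dimensions. It is known that minimal submanifolds of Einstein manifolds are critical for $\cE_{GR}$ \cite{GR}. We show that this property characterises it.

Throughout, $\Sigma^m$ is immersed in $M^n$ with codimension $d=n-m\geq1$. By a \emph{minimal pair} we mean a Ricci-flat manifold $(M,g)$ together with a minimal submanifold $\Sigma$; neither need be complete. The remaining terminology is fixed in Section \ref{prelim}.

\begin{thm}\label{energy}
Let $m\geq4$ be even, and let the codimension be arbitrary.
\begin{enumerate}
\item Let $\cE$ be a conformally invariant energy whose Euler--Lagrange equation holds on every minimal pair. Then
\[
\cE=c\,\cE_{GR}+\tau,
\]
where $c$ is a constant and $\tau$ depends only on the smooth vector bundle $N\Sigma\to\Sigma$.
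\item Let $\cE$ be a M\"obius invariant energy of submanifolds of $\R^n$ whose Euler--Lagrange equation holds on every minimal submanifold of $\R^n$. Then, for some constant $c$, the difference $\cE-c\,\cE_{GR}$ is invariant under regular homotopy.
\end{enumerate}
\end{thm}

\noindent No assumption is made on the leading term of $\cE$, and the hypotheses do not refer to holography. The theorem follows from a statement about pointwise invariants, in which the \emph{order} of an invariant is the total number of derivatives in each of its terms. We write $\cW$ for the Euler--Lagrange field of $\cE_{GR}$, known as the obstruction field. It has order $m+1$.

\begin{thm}\label{main}
Let $m\geq3$. Let $T$ be a conformally invariant natural tensor, or natural linear operator on densities, of order $w$. Suppose that $T$ vanishes on all minimal pairs.
\begin{enumerate}
\item If $w\leq m$, then $T=0$.
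\item If $m$ is even, $w=m+1$ and $T$ is a normal vector field, then $T=c\,\cW$ for a constant $c$.
\end{enumerate}
The same holds for M\"obius invariants of submanifolds of $\R^n$ that vanish on minimal submanifolds of $\R^n$.
\end{thm}

\noindent Thus, among conformally invariant equations implied by minimality, the first is $\cW=0$. The range of orders is optimal when $d\geq2$: a new such equation appears at order $m+2$, and it is built from the tractor second fundamental form (Proposition \ref{sharp}).

The proof runs as follows. The lowest degree part of $T$ is a multilinear form in deformations of a plane in $\R^n$. It vanishes on complex null plane waves, since these are tangent to minimal pairs. Special conformal transformations generate all the relevant deformations from such waves, and invariance lets us move one of these transformations from one argument to the others. The bound on the order leaves just enough room for the waves to be linearly independent. We can then choose the transformation so that it takes the other waves to waves, and an induction finishes the proof.

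Combining Theorem \ref{main} with the ambient construction gives a complete list of the equations of Willmore type, variational or not.

\begin{thm}\label{class}
Let $m\geq4$ be even. The conformally invariant natural normal fields of order $m+1$ are exactly the fields
\[
c\,\cW+\widetilde T ,
\]
where $\widetilde T$ is a linear combination of contractions of order $m+1$, none of them linear in the second fundamental form, evaluated on the extrinsic ambient space. Restriction to minimal pairs maps these fields onto all natural normal fields of order $m+1$ on minimal pairs, and its kernel is $\R\cW$.
\end{thm}

We record two consequences. The first shows that in dimension four one cannot make $\cE_{GR}$ bounded below while keeping minimal submanifolds critical.

\begin{corr}\label{nogo}
Let $\cE$ be a M\"obius invariant energy of four-dimensional submanifolds of $\R^n$ with a non-trivial Euler--Lagrange equation. If every minimal submanifold solves this equation, then $\cE$ is unbounded above and below on embeddings of $S^1\times S^3$.
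\end{corr}

\begin{corr}\label{gjms}
Let $m\geq3$ and $2k\leq m$. The extrinsic GJMS operator $P_{2k}$ of Case, Graham and Kuo \cite{CGK} is the only conformally invariant natural operator of order $2k$, acting on densities of weight $k-m/2$, that equals $(-\Delta)^k$ on minimal pairs.
\end{corr}

The closest earlier uniqueness results for Willmore energies and equations are those of Mondino and Nguyen \cite{MN} for surfaces and of Blitz \cite{Bl} for the Willmore invariant. Passing to the lowest degree part of an invariant, and studying it under the isotropy group, is the method of parabolic invariant theory \cite{BEG,FG}. We use the classification of invariant linear operators much as Graham and Hirachi \cite{GH} did to characterise the ambient obstruction tensor. The ambient construction in Theorem \ref{class} is that of \cite{CGK,CKLTY}; the new point is that it is exhaustive.

Section \ref{prelim} fixes notation, and Section \ref{waves} treats null waves. The theorems are proved in Section \ref{proofs}, which ends with a comparison of the four-dimensional energies.

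\section{Notation and preliminaries}\label{prelim}

From now on $m\geq3$, so $n\geq4$.

\subsection{Natural tensors and energies}\label{nat}

We write $\II$ for the second fundamental form, $\IIo$ for its trace-free part and $H=\frac1m\tr\II$. The induced connection, coupled to the normal connection, is $D$, and its Laplacian is $\Delta$.

A \emph{natural tensor} $T$ assigns to each $\Sigma\to(M,g)$ a section of a fixed tensor product of copies of $T\Sigma$ and $N\Sigma$. It is required to commute with local diffeomorphisms and to depend smoothly on a finite jet of $(g,\Sigma)$. It has \emph{order} $w$ if its components in orthonormal frames satisfy
\begin{equation}\label{weight}
T_{\Omega^2g}=\Omega^{-w}T_g
\end{equation}
for all constants $\Omega>0$. It is \emph{conformally invariant} if \eqref{weight} holds for all positive functions $\Omega$. We allow $T$ to depend linearly on a finite jet of a density $f$ of weight $s$ on $\Sigma$, in which case \eqref{weight} is replaced by $T_{\Omega^2g}(\Omega^sf)=\Omega^{s-w}T_g(f)$. A \emph{M\"obius invariant} is defined in the same way, but only for submanifolds of $\R^n$ and conformal maps between open subsets of $\R^n$.

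Write $z=(x,y)\in\R^m\times\R^d$. In suitable local coordinates
\begin{equation}\label{hu}
g=\delta+h,\qquad \Sigma=\{y=u(x)\},
\end{equation}
where $\delta$ is the Euclidean metric and $h(0)$, $u(0)$, $du(0)$ vanish. Give $\partial^kh(0)$ and $\partial^kf(0)$ order $k$, and $\partial^ku(0)$ order $k-1$. Then $T(0)$ is smooth and homogeneous of order $w$ in these variables, and hence is a polynomial. It follows that $T$ is a linear combination of contractions of covariant derivatives of $\II$, of $f$, and of the curvature tensor of $g$ \cite{GK}.

An \emph{energy} is a functional $\cE=\int_\Sigma I\,dv$ on closed submanifolds, where $I$ is a natural scalar of order $m$. Its Euler--Lagrange field is a natural normal field of order $m+1$. Every finite jet occurs on a closed submanifold, so this field is conformally (or M\"obius) invariant whenever $\cE$ is.

For $m$ even we use the following facts from \cite{GR}. The energy $\cE_{GR}$ is conformally invariant. Its Euler--Lagrange field $\cW$ vanishes on minimal submanifolds of Einstein manifolds. In Euclidean space the linear term of $\cW$ is a non-zero multiple of $\Delta^{m/2}H$.

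\subsection{Deformations of a plane}

Let $\cU$ be the space of polynomial maps $u:\C^m\to\C^d$, and $\cH$ the space of polynomial symmetric $2$-tensors $h$ on $\C^n$. Dot products and $|z|^2=z\cdot z$ are complex bilinear. A homogeneous element of degree $k$ is given order $k-1$ in $\cU$, and order $k$ in $\cH$.

We call $u\in\cU$ \emph{trivial} if its components lie in the span of $1$, the $x^i$ and $|x|^2$. We call $h\in\cH$ \emph{trivial} if $h=\cL_X\delta+2\sigma\delta$ for a polynomial vector field $X$ and a polynomial $\sigma$. Elements of $\cU$ of order at most $0$ are trivial, as are elements of $\cH$ of order at most $1$.

For $b\in\R^n$ put
\[
\Omega_b=(1+2b\cdot z+|b|^2|z|^2)^{-1},\qquad \psi_b(z)=\Omega_b\,(z+|z|^2b).
\]
These special conformal transformations satisfy $\psi_b^*\delta=\Omega_b^2\delta$ and $\psi_b\psi_{b'}=\psi_{b+b'}$. They fix the origin with differential the identity, and preserve $\R^m$ when $b\in\R^m$. They act on jets by
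\begin{equation}\label{action}
h\mapsto\Omega_b^{-2}\psi_b^*h\quad(b\in\R^n),\qquad u\mapsto\Omega_b^{-1}u\circ\psi_b\quad(b\in\R^m).
\end{equation}
With $V_b=|z|^2b-2(b\cdot z)z$, the generators are
\begin{equation}\label{K}
K_bh=\cL_{V_b}h+4(b\cdot z)h,\qquad K_bu=|x|^2\partial_bu-2(b\cdot x)(x\cdot\partial u-u).
\end{equation}
We extend these linearly to $b\in\C^n$ and $b\in\C^m$ respectively. The $K_b$ commute with each other, raise the order by one, and take trivial elements to trivial elements.

We need one result from representation theory \cite{BC}; see also \cite{ES,GH}.

\begin{prop}\label{bgg}
On the conformal sphere $S^n$, $n\geq4$, consider a non-zero invariant linear differential operator of positive order, from trace-free symmetric $2$-tensors of conformal weight $2$ to an irreducible bundle. Up to scale it is one of the following:
\begin{itemize}
\item the linearised Weyl tensor, or one of its two halves if $n=4$, of order $2$;
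\item for $n$ even, the linearised ambient obstruction tensor, of order $n$.
\end{itemize}
\end{prop}

\section{Null waves}\label{waves}

A \emph{wave} is an element of $\cU$ or $\cH$ of one of the forms
\[
u=(\xi\cdot x)^k\nu,\qquad h=(\xi\cdot z)^k(e\cdot dz)^2,\qquad k\geq2 .
\]
In the first case $\xi\in\C^m$ is non-zero and null, and $\nu\in\C^d$. In the second, $\xi,e\in\C^n$ are linearly independent and $\xi\cdot\xi=\xi\cdot e=e\cdot e=0$. We call $\xi$, respectively $\xi$ and $e$, the \emph{directions} of the wave.

Waves in $\cU$ span the homogeneous harmonic polynomial maps of each degree $k\geq2$. Waves in $\cH$ are harmonic, trace-free and divergence-free, so they solve the linearised Ricci-flat equation. A \emph{descendant of level} $\ell\geq0$ is an element $K_{b_1}\cdots K_{b_\ell}\varphi$ with $\varphi$ a wave.

\subsection{Special conformal transformations of waves}

\begin{lem}\label{orth}
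If $b$ is orthogonal to the directions of a wave $\varphi$, then $K_b\varphi$ is a linear combination of waves.
\end{lem}
\begin{proof}
For $\varphi\in\cU$, formula \eqref{K} gives $K_b\varphi=-2(k-1)(b\cdot x)(\xi\cdot x)^k\nu$, which is harmonic.

For $\varphi\in\cH$ put $\eta=e\cdot dz$ and $\beta=b\cdot dz$. Then
\[
K_b\varphi=-2(\xi\cdot z)^k\big(k(b\cdot z)\,\eta^2+2(e\cdot z)\,\beta\eta\big).
\]
Let $Y$ be the span of the waves in $\cH$ of degree $k+1$. It is preserved by $\mathfrak{so}(n,\C)$. Choose $a$ with $a\cdot\xi=1$ and $a\cdot e=0$. The infinitesimal rotation $v\mapsto(a\cdot v)b-(b\cdot v)a$ sends $\xi$ to $b$ and $e$ to $0$. Hence $(b\cdot z)(\xi\cdot z)^k\eta^2\in Y$.

Exchanging the roles of $\xi$ and $e$ in the choice of $a$ gives $(\xi\cdot z)^{k+1}\beta\eta\in Y$. This remains true with $\xi$ replaced by $\xi+te$. Differentiating in $t$ gives $(e\cdot z)(\xi\cdot z)^k\beta\eta\in Y$.
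\end{proof}

\begin{lem}\label{span}
Modulo trivial elements, the descendants span
\begin{enumerate}
\item $\cU$ in orders at most $m$, and in all orders if $m$ is odd;
\item $\cH$ in orders less than $n$, and in all orders if $n$ is odd.
\end{enumerate}
\end{lem}
\begin{proof}
In each case let $S$ be the span of the descendants and the trivial elements. It is graded and is preserved by the $K_b$.

(1) We may take $d=1$. Let $v$ be harmonic and homogeneous of degree $k\geq1$. The polynomial $v_b=(b\cdot x)v-|x|^2\partial_bv/(m+2k-2)$ is harmonic, and \eqref{K} gives
\begin{equation}\label{ladder}
K_b(|x|^{2i}v)=-2(i+k-1)|x|^{2i}v_b+\frac{m-2i}{m+2k-2}\,|x|^{2i+2}\partial_bv .
\end{equation}
The $\partial_bv$ span the harmonic polynomials. Thus, if $S$ contains all harmonic polynomials multiplied by $|x|^{2i}$, and $2i\neq m$, then the same is true with $i+1$ in place of $i$. It is true for $i=0$. So $S$ contains every polynomial if $m$ is odd, and every polynomial of degree at most $m+1$ if $m$ is even.

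(2) Suppose $S\neq\cH$, and let $k\geq2$ be the least degree in which the graded parts $S^k$ and $\cH^k$ differ. Consider the map $\cH\to\cH^k/S^k$ that takes the class of the degree $k$ part. It commutes with rotations, is homogeneous under dilations, and annihilates pure trace tensors. It also annihilates the image of each $K_b$, because $\cH^{k-1}\subset S$. It therefore defines a non-zero conformally invariant operator of order $k$, with values in a sum of irreducible bundles, to which Proposition \ref{bgg} applies.

This operator annihilates waves. The linearised Weyl tensor of a wave of degree two is a non-zero multiple of $(\xi\wedge e)\otimes(\xi\wedge e)$, and for $n=4$ both self-dual and anti-self-dual null planes occur. So $k\neq2$. Hence $n$ is even and $k=n$.
\end{proof}

\subsection{General position}

\begin{lem}\label{generic}
Suppose $2q+r\leq m$. Any list of $q$ waves in $\cH$ and $r$ waves in $\cU$ is a limit of lists of waves, of the same degrees, whose $2q+r$ directions have linearly independent projections to $\C^m$.
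\end{lem}
\begin{proof}
Rotate the waves separately, by $SO(n,\C)$ and $SO(m,\C)$ respectively. These groups are connected and independence is a Zariski open condition. So it suffices to find one good list of directions in each orbit.

The group $SO(m,\C)$ is transitive on non-zero null vectors. The group $SO(n,\C)$ is transitive on the pairs $(\xi,e)$ if $n\geq5$. If $n=4$ there are two orbits, and they are exchanged by a reflection in $y$, which does not alter the projections. So a single good list is enough.

We have $m-q\geq\max(2,q+r)$. Take the vectors $\xi$ to be $q+r$ independent null vectors in the span of the first $m-q$ coordinate vectors of $\C^m$. Let $f_1,\dots,f_q$ be the other coordinate vectors of $\C^m$. Put $e_j=f_j+\sqrt{-1}\,\nu_0$, where $\nu_0\in\R^d$ is a unit vector.
\end{proof}

\subsection{Waves are tangent to minimal pairs}

The linearisation of $H=0$ for the data \eqref{hu} is
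\begin{equation}\label{linmin}
\Delta u^a=\sum_{i=1}^m\big(\tfrac12\partial_ah_{ii}-\partial_ih_{ia}\big)\Big|_{y=0},
\end{equation}
where $a$ indexes the $y$ coordinates. The next lemma is a standard application of the Cauchy--Kovalevskaya theorem.

\begin{lem}\label{CK}
Let $h\in\cH$ and $u\in\cU$ be real. Suppose that $h$ solves the linearised Ricci-flat equation, that $h(\partial_n,\cdot)=0$, and that \eqref{linmin} holds. Then near the origin there is an analytic family of minimal pairs of the form \eqref{hu}, with data $\eps(h,u)+O(\eps^2)$. If $h=0$ the metrics can be taken to be $\delta$.
\end{lem}
\begin{proof}
Put $t=z^n$ and $t'=z^{n-1}$, and look for metrics $dt^2+\gamma_t$. The components of $\operatorname{Ric}=0$ along the level sets of $t$ form a second order system for $\gamma_t$ of Cauchy--Kovalevskaya type. By the Bianchi identity, a solution is Ricci-flat if $\gamma_0$ and $\kappa=\frac12\partial_t\gamma_t|_{t=0}$ satisfy the constraints
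\[
\operatorname{Scal}(\gamma_0)=(\tr\kappa)^2-|\kappa|^2,\qquad \operatorname{div}\kappa=d\tr\kappa .
\]
Near flat data the constraints can be solved for $\partial_{t'}^2(\gamma_0)_{11}$, $\partial_{t'}\kappa_{11}$ and $\partial_{t'}\kappa_{i,n-1}$, $i\leq n-2$. So they too form a system of Cauchy--Kovalevskaya type, with the other components free.

Solve the two systems in turn, taking the free components and the Cauchy data on $t=t'=0$ from $\delta+\eps h$. The resulting Ricci-flat metrics $g_\eps$ are analytic in $\eps$, and $g_0=\delta$. Their derivative at $\eps=0$ solves the linearised systems with the same data as $h$, so it equals $h$. Finally solve the minimal surface system of $g_\eps$ with the Cauchy data of $\eps u$ on $x^m=0$. By \eqref{linmin} and uniqueness, the derivative of the solution at $\eps=0$ is $u$.
\end{proof}

\section{Uniqueness of the higher Willmore energy}\label{proofs}

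\subsection{The leading term of an invariant}

Let $T\neq0$ be conformally invariant, of order $w$, and zero on minimal pairs. For small data \eqref{hu}, no longer normalised at the origin, take the components of $T$ at $(0,u(0))$ in the frame obtained from the coordinate frame by the Gram--Schmidt process. These are smooth functions of the jet of $u$ at $0$ and the jet of $h$ at $(0,u(0))$. By Section \ref{nat} their Taylor series at the zero jet does not vanish. Let $F$ be its first non-zero homogeneous part, and $p$ the degree of $F$. Since a plane in $\R^n$ is a minimal pair, $p\geq1$.

For a smooth family with data $\eps\varphi+O(\eps^2)$, where $\varphi=(h,u)$, we have
\begin{equation}\label{lead}
T=\eps^pF(\varphi)+O(\eps^{p+1}).
\end{equation}
This holds at any point within $O(\eps)$ of the origin, and in any frame within $O(\eps)$ of the coordinate frame.

Polarise $F$ to a symmetric $p$-linear form on $\cH\oplus\cU$. Let $q$ be the least number such that this form is non-zero on $\cH^q\times\cU^{p-q}$. Put $r=p-q$, and denote the restriction by
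\[
\Phi:\cH^q\times\cU^r\longrightarrow\C^N .
\]
If $T$ is an operator, then $F$ and $\Phi$ have a further argument $f$, which we suppress. In the M\"obius case we set $h=0$ throughout, so $q=0$.

\begin{prop}\label{props}
The form $\Phi$ has the following properties.
\begin{enumerate}
\item[(a)] It vanishes if one of its $p$ arguments is trivial.
\item[(b)] It vanishes on homogeneous arguments unless their orders, together with that of $f$, add up to $w$.
\item[(c)] For $b\in\C^m$,
\[
\sum_{j=1}^p\Phi(\varphi_1,\dots,K_b\varphi_j,\dots,\varphi_p)=0 .
\]
If $T$ is an operator, the sum has one more term, in which the $\varphi_j$ are unchanged and $f$ is replaced by another polynomial.
\item[(d)] It vanishes, for every $f$, if all $p$ arguments are waves.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Pull a family back by the time $\eps$ flow of a vector field $X$, and multiply the metric by $e^{2\eps\sigma}$. This replaces $\varphi$ by $\varphi+\chi$, where
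\[
\chi=\big(\cL_X\delta+2\sigma\delta,\ -X^\perp|_{y=0}\big)
\]
and $X^\perp$ is the $y$ component of $X$. By conformal invariance and \eqref{lead}, $F(\varphi+\chi)=F(\varphi)$. So the polarisation of $F$ vanishes when one argument is $\chi$.

Taking $X$ to be a conformal Killing field of $\R^n$, with $\sigma$ chosen so that the first entry of $\chi$ vanishes, we obtain every trivial element of $\cU$. This proves (a) for arguments in $\cU$. For arguments in $\cH$, take any $X$ and $\sigma$, and fill the other slots with $q-1$ elements of $\cH$ and $r$ elements of $\cU$. The second entry of $\chi$ contributes nothing, by the minimality of $q$. So the first entry contributes nothing either.

(b) This is invariance under dilations.

(c) For $b\in\R^m$, replace $(g,\Sigma)$ by $(\Omega_b^{-2}\psi_b^*g,\psi_b^{-1}\Sigma)$, and $f$ by $\Omega_b^{-s}f\circ\psi_b$. To first order in $\eps$ the data change by \eqref{action}. Since $\psi_b(0)=0$, $d\psi_b(0)=\mathrm{id}$ and $\Omega_b(0)=1$, equation \eqref{lead} shows that $F$ is unchanged. The action preserves $\cH$ and $\cU$ separately, so $\Phi$ is unchanged. Now differentiate in $b$ and complexify.

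(d) Let $h$ be a real element of the span of the waves in $\cH$, and let $v\in\cU$ be real and harmonic. Adding a polynomial tensor $\cL_X\delta$ to $h$, we can arrange that $h(\partial_n,\cdot)=0$. By (a) this does not affect $\Phi$. Choose a real polynomial solution $u$ of \eqref{linmin}. Lemma \ref{CK} and \eqref{lead} give
\[
F(h,u+\lambda v)=0\qquad\text{for all }\lambda\in\R .
\]
By the minimality of $q$, the coefficient of $\lambda^r$ is $\binom pq\Phi(h,\dots,h,v,\dots,v)$. Polarising and complexifying gives (d).
\end{proof}

The following is the main step.

\begin{prop}\label{key}
If $w\leq m+1$, then $\Phi$ vanishes whenever all $p$ of its arguments are descendants.
\end{prop}
\begin{proof}
We use induction on the sum $\ell$ of the levels, proving the statement for all $f$ at once. The case $\ell=0$ is (d).

Let $\ell\geq1$. Write the arguments as $B_j\varphi_j$, where $\varphi_j$ is a wave and $B_j$ is a product of operators $K_b$. Waves have order at least $2$ in $\cH$ and at least $1$ in $\cU$. So the orders add up to at least $2q+r+1$, and by (b) there is nothing to prove unless
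\[
2q+r\leq w-1\leq m .
\]
By Lemma \ref{generic} and continuity, we may then assume that the directions of $\varphi_1,\dots,\varphi_p$ have independent projections to $\C^m$.

Choose $i$ with $B_i=B_i'K_b$. By independence there is $b'\in\C^m$ such that
\begin{itemize}
\item $b-b'$ is orthogonal to the directions of $\varphi_i$;
\item $b'$ is orthogonal to the directions of $\varphi_j$ for every $j\neq i$.
\end{itemize}
By Lemma \ref{orth}, $K_{b-b'}\varphi_i$ is a combination of waves. So, by the inductive hypothesis, we may replace the $i$th argument by $K_{b'}B_i'\varphi_i$.

Now use (c) to move $K_{b'}$ to the other arguments. In each resulting term the $i$th argument is $B_i'\varphi_i$. Either $f$ has been changed, or for one $j\neq i$ the $j$th argument has become
\[
K_{b'}B_j\varphi_j=B_j(K_{b'}\varphi_j).
\]
By Lemma \ref{orth} again, $K_{b'}\varphi_j$ is a combination of waves. So every term is a combination of values of $\Phi$ on descendants of total level $\ell-1$, and these vanish.
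\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Suppose $T\neq0$. Then $\Phi$ is non-zero on some homogeneous arguments. By (a) these have positive order, so by (b) each has order at most $m<n$. By Lemma \ref{span} and (a) we may take them all to be descendants. This contradicts Proposition \ref{key}.

(2) In Euclidean space the part of $T$ that is linear in $u$ has order $m+1$ and is $O(m)\times O(d)$ equivariant. So it is a multiple of $\Delta^{m/2+1}u(0)$. After subtracting a multiple of $\cW$, we may assume that it vanishes. Suppose that the resulting $T$ is non-zero, and form $\Phi$. Then $(q,r)\neq(0,1)$.

If $p\geq2$, each argument has order at most $m$, and we reach a contradiction as in (1). If $(q,r)=(1,0)$, the single argument lies in $\cH$ and has order $m+1$. Either $m+1<n$, or $m+1=n$ and $n$ is odd. In both cases Lemma \ref{span} applies, and we again contradict Proposition \ref{key}.

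In the M\"obius case we have used only conformal Killing fields and minimal submanifolds of $\R^n$, so the same proof applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{energy}]
By Theorem \ref{main}, the Euler--Lagrange field of $\cE$ is $c\,\cW$. Hence $\tau=\cE-c\,\cE_{GR}$ is invariant under regular homotopy. This proves (2).

In case (1) this invariance holds for every metric on $M$. Since $\Sigma$ is compact and has positive codimension, each point of $M$ has a neighbourhood from which $\Sigma$ can be removed by an ambient isotopy. So $\tau$ is unaffected by a change of metric supported in that neighbourhood. By a partition of unity, $\tau$ is independent of $g$. Since $\tau$ is a local integral, we may replace $M$ by a neighbourhood of the zero section of $N\Sigma$. Thus $\tau$ depends only on this bundle.
\end{proof}

For Theorem \ref{class} we recall the \emph{extrinsic ambient space} \cite{FG,GR,CGK,CKLTY}. This is the metric
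\[
\tilde g=2\rho\,dt^2+2t\,dt\,d\rho+t^2g_\rho
\]
on $\R_+\times M\times(-\eps,\eps)$, together with the submanifold $\tilde\Sigma$ swept out by normal graphs $\Sigma_\rho$ over $\Sigma$. Write $g_\rho\sim g+\sum_{j\geq1}g_j\rho^j$, and let $\sum_{j\geq1}U_j\rho^j$ be the expansion of the graph function.

The Ricci-flat and minimality equations determine $g_j$ for $2j<n$ (for all $j$ if $n$ is odd), and $U_j$ for $2j\leq m$. These coefficients are natural tensors, of orders $2j$ and $2j-1$ respectively. Up to the undetermined coefficients and a homogeneous diffeomorphism fixing $\rho=0$, the pair $(\tilde g,\tilde\Sigma)$ depends only on the conformal class of $g$. Along $\rho=0$ the normal bundle of $\tilde\Sigma$ projects isomorphically to $N\Sigma$.

\begin{proof}[Proof of Theorem \ref{class}]
Let $T$ be a natural normal field of order $m+1$. By the Codazzi equation and commutation of derivatives,
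\[
T=c'\Delta^{m/2}H+T_0,
\]
where $T_0$ is a combination of contractions, none of which is linear in $\II$. Let $\widetilde T$ be the same combination formed from $(\tilde g,\tilde\Sigma)$ and evaluated at $t=1$, $\rho=0$.

By scaling, $\widetilde T$ is a polynomial of order $m+1$ in the jets of $g$, $\Sigma$, $g_j$ and $U_j$, where $g_j$ and $U_j$ are given orders $2j$ and $2j-1$. The undetermined $g_j$ occur only for $n$ even, and then have order at least $n\geq m+2$. So the only undetermined coefficient that can appear is $U_{m/2+1}$, and it can appear only linearly and with a constant coefficient. This coefficient can be computed for a plane in $\R^n$. There $\tilde g$ is flat and $\tilde\Sigma$ is totally geodesic, so it vanishes by the choice of $T_0$. Hence $\widetilde T$ is natural and conformally invariant.

For a minimal pair we may take $g_\rho=g$ and $\Sigma_\rho=\Sigma$. With $\rho'=t\rho$ we have $\tilde g=2\,dt\,d\rho'+t^2g$. The null field $\partial_{\rho'}$ is parallel and tangent to $\tilde\Sigma$, so it is annihilated by every covariant derivative of the curvature of $\tilde g$ and of the second fundamental form of $\tilde\Sigma$. At $t=1$ the components of these tensors along $M$ are those of $(g,\Sigma)$. Since $\tilde g^{-1}=2\,\partial_t\partial_{\rho'}+t^{-2}g^{-1}$, we get $\widetilde T=T_0=T$ on minimal pairs.

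This proves that restriction is onto. If $T$ is conformally invariant, then $T-\widetilde T$ is a multiple of $\cW$ by Theorem \ref{main}, which also identifies the kernel.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{nogo} and \ref{gjms}]
In Corollary \ref{nogo}, Theorem \ref{energy} applies with $c\neq0$. For a hypersurface of $\R^5$,
\[
8\,\cE_{GR}=\int_\Sigma\big(|DH|^2-|H|^2|\IIo|^2+3|H|^4\big)\,dv
\]
by \cite{GR}. The integrand is negative on $S^1\times\R^3$ and positive on $S^3\times\R$. Hence, as observed in \cite{GR}, $\cE_{GR}$ tends to $-\infty$ on thin tubes about a $3$-sphere and to $+\infty$ on thin tubes about a circle. On each of these families $\cE-c\,\cE_{GR}$ is constant.

For Corollary \ref{gjms}, the factorisation theorem of \cite{CGK} shows that $P_{2k}=(-\Delta)^k$ on minimal pairs. Apply Theorem \ref{main}(1) to the difference of two operators with this property.
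\end{proof}

\begin{rem}
In Theorems \ref{energy} and \ref{main} one may replace Ricci-flat metrics by Einstein metrics with any fixed Einstein constant, and $\R^n$ by the sphere or hyperbolic space. Indeed, by scaling, $T$ then vanishes for all Einstein constants of the given sign. The construction in Lemma \ref{CK} depends analytically on this constant, so we may let it tend to zero.
\end{rem}

\begin{rem}
Propositions \ref{props} and \ref{key} do not use invariance of $T$ under reflections, and for $m$ odd Lemma \ref{span}(1) holds in all orders. So in odd dimensions $m\geq3$, a M\"obius invariant energy for which all minimal submanifolds are critical is invariant under regular homotopy. This is so even if the energy depends on orientations, as $\int\tr(\IIo)^3\,dv$ does for hypersurfaces of $\R^4$.
\end{rem}

\subsection{The bound on the order}

\begin{prop}\label{sharp}
Let $m\geq3$ and $d\geq2$. There is a conformally invariant natural tensor of order $m+2$ that vanishes on all minimal submanifolds of Einstein manifolds, but not on all submanifolds of $\R^n$. For $m$ even it does not vanish on all solutions of $\cW=0$.
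\end{prop}
\begin{proof}
The tractor second fundamental form $\mathbb{L}$ is conformally invariant, and in a choice of scale its slots are
\[
\big(0,\ \IIo_{jk}{}^a,\ -D_jH^a+P_j{}^a\big),
\]
where $P_j{}^a$ is the mixed part of the Schouten tensor of $g$; see \cite{CuGoS,AG}. So $\mathbb{L}$ maps $T\Sigma\otimes N^*\Sigma$ to the rank $m+1$ bundle of tractors with vanishing top slot, up to a density factor. The top exterior power of this bundle is $\Lambda^mT^*\Sigma$, again up to a density factor. Thus $\Lambda^{m+1}\mathbb{L}$ is a conformally invariant tensor. Its components are the maximal minors of an $md\times(m+1)$ matrix, and have order $m+2$.

For a minimal submanifold of an Einstein manifold the last slot of $\mathbb{L}$ vanishes, and so do the minors. On the other hand, $\mathbb{L}$ has rank $m+1$ at the origin for the graph of $u=(Q(x),(x^1)^3,0,\dots,0)$, where $Q$ is a non-degenerate trace-free quadratic form. For $m$ even, the equation $\cW=0$ is elliptic of differential order $m+2>3$. By the Cauchy--Kovalevskaya theorem it has a solution with the same $3$-jet as $u$.
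\end{proof}

\subsection{Comparing energies in dimension four}

Theorem \ref{energy} can be checked directly on the algebraic energies of hypersurfaces of $\R^5$,
\[
\int_\Sigma\big(\alpha|\IIo|^4+\beta\tr(\IIo)^4\big)\,dv .
\]
Let $\Sigma$ be minimal, with scalar second fundamental form $A$. Up to a non-zero factor and terms of degree five in $A$, the Euler--Lagrange field is
\[
(2\alpha+\beta)A^{ij}A^{kl}D_iD_jA_{kl}+\big(2\alpha+\tfrac32\beta\big)A^{ij}(D_iA^{kl})D_jA_{kl}.
\]
The two contractions are independent on jets of harmonic functions. So all minimal hypersurfaces are critical only if $\alpha=\beta=0$. This covers the integral of the squared norm of the intrinsic Weyl tensor, for which $(\alpha,\beta)=(\frac73,-4)$; on this point our conclusion differs from a statement in the preprint \cite[Section II.3]{Be}.

By the comparison formulae of \cite{AG}, the four-dimensional $Q$-operator and GJMS energies of a hypersurface each differ from a multiple of $\cE_{GR}$ by a multiple of the Euler characteristic and a non-zero algebraic energy. So neither has all minimal hypersurfaces as critical points. Theorem \ref{energy} shows that in every even dimension $m\geq4$ the same is true of any energy whose Euler--Lagrange field is not a multiple of $\cW$.

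\end{document}
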